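\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\Data}{\mathrm{Data}}
\newcommand{\RBM}{\mathrm{RBM}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\atanh}{\operatorname{artanh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact Spectral Dynamics of Restricted Boltzmann Machines\\ with an Extensive Hidden Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum-likelihood learning of a binary Restricted Boltzmann Machine (RBM) is studied for two layers of comparable sizes, Gaussian initial weights and arbitrary data. Decelle, Fissore and Furtlehner described this process by deterministic equations, using the replica method and a postulated ensemble for the trained weights. Here a deterministic learning equation is proved without either, on the time scale on which modes leave the bulk and condense. The learning curves are self-averaging for any amplitude of the initial noise. Below the spin glass threshold, the weights follow a flow driven by the Thouless--Anderson--Palmer (TAP) free energy, across all phase transitions. Coexisting states are weighted by a least-squares fit to the data. When the initial bulk is linearly stable, the likelihood and the singular values converge to those of a closed, size-independent equation. A solvable example shows that the Gaussian closure used in the earlier equations is not exact.
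\end{abstract}

\section*{Introduction}

The Restricted Boltzmann Machine (RBM)~\cite{Smolensky} is one of the simplest generative neural networks. It is trained by climbing the likelihood of a dataset~\cite{Hinton}. It is also an Ising model on a bipartite graph, and for prescribed random weights its equilibrium phases can be studied with the tools developed for the Hopfield model~\cite{AGS,TuMo,Barra}. Learning is harder to describe, because the weights are produced by the thermal averages of the machine itself, and the machine undergoes phase transitions on the way.

Decelle, Fissore and Furtlehner~\cite{DFF1,DFF2} proposed to follow the singular value decomposition (SVD) of the weight matrix, and obtained deterministic learning equations for the non-linear regime. Their derivation assumes that the trajectory is self-averaging and that replica symmetry holds. It also assumes that the trained matrix consists of finitely many modes with i.i.d.\ components of a prescribed law, plus independent noise. As pointed out in~\cite{XKZ}, training creates correlations which this ensemble ignores.

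Later progress has been made in other settings. The cascade of transitions was analyzed heuristically for data made of a few patterns~\cite{Bachtis}. A non-rigorous dynamical mean-field theory is available for the spherical Boltzmann machine~\cite{Tulinski}, and one for the outliers of feed-forward networks~\cite{Lauditi}. Guarantees exist for particular schemes minimizing the reverse Kullback--Leibler divergence of a very wide RBM~\cite{Khoo}. The closest rigorous result is due to Xu, Krzakala and Zdeborov\'a~\cite{XKZ}. They obtain the exact asymptotics of likelihood ascent for spiked data and a \emph{fixed} number of hidden units, a case in which the partition function reduces to a low-dimensional integral. To our knowledge no learning equation has been proved in the setting of~\cite{DFF1}, where both layers are extensive.

In this work we prove such an equation, with no model for the data and no assumption on the trained weights. After fixing the scaling, we show that the learning is self-averaging (Theorem~\ref{th:self}). We then establish a TAP formula which holds at once for all the weight matrices that learning can reach (Proposition~\ref{pr:tap}). The learning equation follows (Theorem~\ref{th:flow}), and then its thermodynamic limit (Theorem~\ref{th:limit}). Finally we compare it with the equations of~\cite{DFF1} on a solvable dataset.

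\section*{The RBM and its learning rule}

The visible units $s\in\{\pm1\}^{N_v}$ and the hidden units $\tau\in\{\pm1\}^{N_h}$ have the joint law $p=e^{-E}/Z$, with
\[
E(s,\tau)=-\sum_{i,j}s_iw_{ij}\tau_j-\sum_i\eta_is_i-\sum_j\theta_j\tau_j .
\]
As in~\cite{DFF1}, the ratio $\kappa=N_h/N_v$ is fixed and $L=\sqrt{N_vN_h}$ is large. The data are \emph{any} probability distribution on $\{\pm1\}^{N_v}$, for instance the empirical distribution of a training set of any size. Initially $\theta=0$, $\eta=\eta^0$ is deterministic with $|\eta^0_i|\le\eta_{\max}$, and $W=R$ has i.i.d.\ $\mathcal N(0,\sigma^2/L)$ entries. The singular values of $R$ form a Marchenko--Pastur bulk with upper edge
\[
w_+=\sigma(\kappa^{1/4}+\kappa^{-1/4}).
\]
The operator norm $\|R\|$ tends to $w_+$ in probability, and is bounded by a constant with probability at least $1-e^{-2L}$~\cite{DaSz}. Below, $C$ denotes constants depending only on $(\kappa,\sigma,\eta_{\max})$, and $C_T$ denotes constants of the form $e^{C(1+T)}$.

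We use notation in which the size does not appear. Let $\Av_v$ and $\Av_h$ be the averages over the sites of each layer. The spaces $H_v=\mathbb R^{N_v}$ and $H_h=\mathbb R^{N_h}$ carry the scalar products $\ip fg=\Av_{v,h}[fg]$ and the associated norms $\|\cdot\|$. A matrix $W$ is identified with the operator $H_h\to H_v$ defined by $\ip{s}{W\tau}=L^{-1}\sum_{ij}s_iw_{ij}\tau_j$. This preserves the singular values, so the Hilbert--Schmidt norm $|W|$ is the Frobenius norm. The operator $m\otimes\bar m:f\mapsto\ip{\bar m}{f}\,m$ corresponds to the matrix $m_i\bar m_j/L$.

What has been learned is collected in $x=(X,y,z)$, where
\[
W=R+X,\qquad \eta=\eta^0+b\kappa^{1/2}y,\qquad\theta=b\kappa^{-1/2}z .
\]
The constant $b\in[0,1]$ sets the speed of the biases, and $b=0$ freezes them. The vector $x$ lives in a Hilbert space with norm $|x|^2=|X|^2+\|y\|^2+\|z\|^2$, whose scalar product is written with a dot. Then
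\[
-\frac{E(s,\tau)}{L}=\ip{s}{R\tau}+\kappa^{-1/2}\ip{\eta^0}{s}+x\cdot\phi(s,\tau),
\qquad \phi(m,\bar m)=(m\otimes\bar m,\ bm,\ b\bar m).
\]
On the \emph{cube}, the set of pairs $(m,\bar m)$ with entries in $[-1,1]$, we have $|\phi|\le B=\sqrt3$.

The log-likelihood divided by $L$ is $\ell=D-F$, with
\[
D(x)=\Bigl\langle\kappa^{-1/2}\ip{\eta}{s}+\kappa^{1/2}\,\Av_h\log2\cosh h_x(s)\Bigr\rangle_{\Data},
\qquad F(x)=\frac1L\log Z .
\]
Here $h_x(s)=\kappa^{-1/2}(W^*s+bz)$ is the field on the hidden layer. Learning is the gradient flow
\begin{equation}\label{eq:ml}
\dot x=\bigl\langle\phi\bigl(s,\tanh h_x(s)\bigr)\bigr\rangle_{\Data}-\bigl\langle\phi(s,\tau)\bigr\rangle_{\RBM},\qquad x(0)=0 .
\end{equation}
The first term, $\nabla D$, is the empirical term and the second, $\nabla F$, is the response term. The usual update, with rate $\gamma$ for $W$, $b^2N_h\gamma$ for $\eta$ and $b^2N_v\gamma$ for $\theta$, is an Euler step of length $\delta=\gamma L$. Hence $t$ equals $\gamma L$ times the number of updates. On this scale, a direction along which the data have a variance of order $N_v$ is learned at a rate of order one.

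\section*{Deterministic character of the learning}

The Hessian of $F$ is a susceptibility, which is unbounded in $L$ at a transition. A direct comparison of trajectories would therefore fail. However, this Hessian has the sign which brings trajectories together, and only $D$ can separate them.

Call $\ell=D-F$ \emph{admissible} if $D$ and $F$ are convex and $B$-Lipschitz on a Hilbert space, and $\nabla D$ is $\Lambda$-Lipschitz with $\Lambda=2\kappa^{-1/2}$. The likelihood is admissible, because $0\le(\log\cosh)''\le1$ and $\kappa^{1/2}\|h_x(s)-h_{x'}(s)\|^2\le\Lambda|x-x'|^2$. We allow $F$ to be non-differentiable, with subdifferential $\partial F$. We use the following classical result on gradient flows of semi-convex functions~\cite{Brezis,AmGiSa}. For admissible $\ell$, the inclusion
\[
\dot x\in\nabla D(x)-\partial F(x),\qquad x(0)=0,
\]
has a unique Lipschitz solution, the \emph{flow} of $\ell$. For almost every $t$, $\dot x$ is the element of least norm of the right-hand side, and $d\ell/dt=|\dot x|^2$. Its speed is at most $2B$, so up to time $T$ it stays in the ball $\mathcal B=\{|x|\le2BT\}$.

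We say that $g$ is an \emph{$\varepsilon$-slope} of $\ell$ at $x\in\mathcal B$ if
\begin{equation}\label{eq:slope}
\ell(x')\le\ell(x)+g\cdot(x'-x)+\tfrac\Lambda2|x'-x|^2+\varepsilon\qquad\text{for all }x'\in\mathcal B .
\end{equation}
Every element of $\nabla D(x)-\partial F(x)$ is a $0$-slope. If $|\ell-\ell'|\le\varepsilon'$ on $\mathcal B$, an $\varepsilon$-slope of $\ell'$ is an $(\varepsilon+2\varepsilon')$-slope of $\ell$. The next lemma is a form of the standard stability estimate for such flows. It shows that the values of the free energy control the trajectory, with no information needed on its derivatives.

\begin{lemma}\label{le:stab}
Let $x(t)$ be the flow of an admissible $\ell$, let $\delta\le1$, and let $\hat x(t)$ be a path from $0$ with speed at most $2B$. Suppose that for almost every $t\le T$ its velocity is an $\varepsilon$-slope of $\ell$ at a point $\tilde x(t)$ with $|\tilde x-\hat x|\le2B\delta$. Then
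\[
|\hat x(t)-x(t)|^2\le C_T(\varepsilon+\delta),\qquad t\le T .
\]
If $\hat x$ is random and the conditional mean of its velocity given $\tilde x(t)$ is such a slope, the bound holds in expectation.
\end{lemma}

\begin{proof}
Let $\hat g$ and $g$ be the two velocities. Adding \eqref{eq:slope} at $\tilde x$ with $x'=x$ to \eqref{eq:slope} at $x$ with $x'=\tilde x$ gives
\begin{equation}\label{eq:mono}
(\hat g-g)\cdot(\tilde x-x)\le\Lambda|\tilde x-x|^2+\varepsilon .
\end{equation}
Since $|\hat g-g|\le4B$, we get
\[
\tfrac12\tfrac{d}{dt}|\hat x-x|^2\le2\Lambda|\hat x-x|^2+8\Lambda B^2\delta^2+8B^2\delta+\varepsilon,
\]
and Gronwall's lemma concludes. In the random case \eqref{eq:mono} holds in expectation.
\end{proof}

Let $w_1(t)\ge w_2(t)\ge\dots$ be the singular values of $W(t)$. A \emph{learning curve} $O(t)$ is either one of the $w_\alpha(t)$ or the likelihood $\ell(x(t))$.

\begin{theorem}\label{th:self}
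The following holds for any data, any $\sigma\ge0$ and $t\le T$.
\begin{enumerate}
\item[(i)] Let $\bar O(t)$ be a median of $O(t)$ with respect to $R$. For $0<u\le\sqrt L$,
\[
\PP\bigl(|O(t)-\bar O(t)|>C_T(u^2/L)^{1/4}\bigr)\le e^{-u^2/2}.
\]
\item[(ii)] Let $\hat x$ interpolate linearly the stochastic gradient ascent with step $\delta\le1$, which uses at each step a fresh mini-batch of data and of equilibrium samples, of any size. Then $\EE|\hat x(t)-x(t)|^2\le C_T\delta$.
\item[(iii)] Let $O_P$ be the curve obtained from the same $R$ when the data are replaced by $P$ independent samples. Then $\EE|O_P(t)-O(t)|\le C_T/\sqrt P$.
\item[(iv)] The singular values of $X(t)$ sum to at most $2t$. Consequently, for $k\ge1$,
\[
w_{\alpha+k}(t)\le w_\alpha(0)+2t/k,\qquad w_\alpha(t)\ge w_{\alpha+k}(0)-2t/k .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\|R-R'\|\le\rho$, the two energies differ by at most $\rho L$, so the two likelihoods differ by at most $2\rho$ at every $x$. By Lemma~\ref{le:stab} the two flows are within $C_T\sqrt\rho$, and the two values of $O(t)$ are within $C_T(\rho+\sqrt\rho)$. By Gaussian isoperimetry~\cite{Ledoux}, with probability at least $1-e^{-u^2/2}$ the matrix $R$ lies within Frobenius distance $\sigma u/\sqrt L$ of both sets $\{O\le\bar O\}$ and $\{O\ge\bar O\}$. Take $\rho=\sigma u/\sqrt L$.

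(ii) The stochastic gradient is unbiased and has norm at most $2B$. Apply Lemma~\ref{le:stab} at fixed $R$, with $\tilde x$ the last iterate.

(iii) Let $e(t)=(\nabla D_P-\nabla D)(x(t))$. The flow $x(t)$ does not depend on the samples, so $\EE|e|^2\le B^2/P$. The vector $\dot x+e$ is a $0$-slope of $\ell_P$, so \eqref{eq:mono} gives
\[
\tfrac12\tfrac d{dt}|x_P-x|^2\le\Lambda|x_P-x|^2+|e|\,|x_P-x| .
\]
Hence $\EE|x_P-x|^2\le C_T/P$. For the likelihood, note in addition that $D_P(x(t))$ is, given $R$, an average of $P$ independent terms bounded by $C_T(1+\|R\|)$.

(iv) $\dot X$ is the difference of two averages of rank-one operators of norm at most one. This bounds the sum, and therefore the $(k+1)$-th singular value of $X$ by $2t/k$. Weyl's inequalities give the rest.
\end{proof}

Part (i) is the self-averaging assumed in~\cite{DFF1}. It does not need replica symmetry and holds even for a spin glass initialization. Part (iv) justifies the picture of a bulk with a few outliers. It also shows that the bulk keeps its Marchenko--Pastur law as long as $t=o(L)$. The noise must therefore be kept in the non-linear equations, together with its correlations with $X$.

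\section*{Free energy of a trained machine}

For $\zeta=(m,\bar m)$ in the cube, set $q=\|m\|^2$ and $\bar q=\|\bar m\|^2$. Let $S(u)$ be the entropy of a spin of mean $u$. The TAP functional~\cite{TAP,Gabrie} is
\begin{equation}\label{eq:tap}
\Phi_x(\zeta)=-\frac{E(m,\bar m)}{L}+\kappa^{-1/2}\Av_vS(m)+\kappa^{1/2}\Av_hS(\bar m)+\frac{\sigma^2}{2}(1-q)(1-\bar q)
=\Phi_0(\zeta)+x\cdot\phi(\zeta).
\end{equation}
We write $F^\circ(x)=\max_\zeta\Phi_x(\zeta)$. Since $x(t)$ is a function of $R$, it would not be enough to show $F\approx F^\circ$ for each fixed $x$. We need a single event on which this holds for all $x$.

\begin{proposition}\label{pr:tap}
Let $\sigma<1$. For $L$ large, with probability at least $1-e^{-L}$,
\[
|F(x)-F^\circ(x)|\le CL^{-1/4}(\log L+|x|)\qquad\text{for all }x\text{ simultaneously}.
\]
\end{proposition}

The value $\sigma=1$ is the spin glass threshold found in~\cite{DFF2}. Rigorous TAP formulas and bounds are known for other spin glasses~\cite{Subag,CPS,Belius,BBF}. From~\cite{Subag,CPS} we take the idea that a free energy constrained around a magnetization concentrates well enough for a union bound over magnetizations. We combine it with a second moment computation and with the pinning lemma~\cite{Montanari,RaTa}, used as in~\cite{JKR} for the naive mean field.

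\begin{proof}
Let $n=\lceil L\rceil$. The \emph{grid} is the set of $\zeta$ with entries in $\{k/n:|k|<n\}$. It has at most $e^{CL\log L}$ points. When $\|R\|\le C$, rounding $\zeta$ to the grid changes $\Phi_x$ by at most $C(\log L+|x|)/L$. It is therefore enough to maximize over the grid.

\emph{Step 1: an identity.} Fix a grid point $\zeta$, and let $\pi$ be the product measure with means $\zeta$. Put $a=s-m$, $\bar a=\tau-\bar m$ and
\[
Y(s,\tau)=L\ip{a}{R\bar a}-\tfrac12\sigma^2L\|a\|^2\|\bar a\|^2 ,
\]
so that $\EE e^Y=1$. We expand $E$ and $\log\pi$ around $\zeta$, and use $\|a\|^2=1-q-2\ip ma$ and its hidden analogue. This gives exactly $-E-\log\pi=L\Phi_x(\zeta)+Y+L\Delta$, where
\begin{align*}
\Delta&=\ip{a}{X\bar a}+2\sigma^2\ip ma\ip{\bar m}{\bar a}+\ip fa+\ip{\bar f}{\bar a},\\
f&=W\bar m+\kappa^{-1/2}(\eta-\atanh m)-\sigma^2(1-\bar q)m,\\
\bar f&=W^*m+\kappa^{1/2}(\theta-\atanh\bar m)-\sigma^2(1-q)\bar m .
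\end{align*}
For a probability measure $\mu$ on configurations, write $\mu(\cdot)$ for its averages, $\mathcal H(\mu)$ for its entropy, and
\[
d(\mu)=|\mu(a\otimes\bar a)|+\|\mu(a)\|+\|\mu(\bar a)\| .
\]
On the grid $|\atanh|\le\log(2n)$. Thus, when $\|R\|\le C$,
\begin{equation}\label{eq:id}
\Bigl|\mathcal H(\mu)-\mu(E)-L\Phi_x(\zeta)-\bigl[\mu(Y)-\KL(\mu|\pi)\bigr]\Bigr|\le CL(\log L+|x|)\,d(\mu).
\end{equation}
Let $\epsilon=C_0L^{-1/4}$, with $C_0$ a constant large enough for Steps 2 and 4. Define
\[
G_\zeta=\max\bigl\{\mu(Y)-\KL(\mu|\pi)\ :\ d(\mu)\le\epsilon\bigr\}.
\]
This quantity does not depend on $x$. The Gibbs variational principle gives $G_\zeta\le\log\pi(e^Y)$, so $\EE G_\zeta\le0$ by Jensen's inequality.

\emph{Step 2: second moment.} Let
\[
A=\{|\ip ma|\le N_v^{-1/2},\ |\ip{\bar m}{\bar a}|\le N_h^{-1/2}\}.
\]
Since $u^2(1-u^2)\le1/4$, Chebyshev's inequality gives $\pi(A)\ge9/16$. For two replicas put $\omega=\sqrt{N_v}\ip{a}{a'}$ and $\bar\omega=\sqrt{N_h}\ip{\bar a}{\bar a'}$. Then
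\[
\EE e^{Y+Y'}=e^{\sigma^2\omega\bar\omega}\le e^{\sigma^2(\omega^2+\bar\omega^2)/2}.
\]
We have $\ip a{a'}=\ip s{s'}-q-\ip m{a+a'}$. On $A\times A$, therefore, $\omega$ is within $2$ of
\[
\omega_0=N_v^{-1/2}\sum_i(s_is_i'-m_i^2).
\]
Under $\pi^{\otimes2}$ the products $s_is_i'$ are independent signs of mean $m_i^2$. By Hoeffding's inequality, $|\omega_0|>u$ has probability at most $2e^{-u^2/2}$, whatever $m$ is. The same holds, independently, in the hidden layer. As $\sigma<1$, there is a constant $M=M(\sigma)$ such that
\[
\EE\,\pi^{\otimes2}\bigl(1_{A\times A}\,e^{Y+Y'}(1+\omega^2+\bar\omega^2)\bigr)\le M .
\]
Let $Z_A=\pi(1_Ae^Y)$ and $\mu=1_Ae^Y\pi/Z_A$. The Paley--Zygmund inequality gives $Z_A\ge1/4$ with probability at least $c=(5/16)^2/M$. Markov's inequality gives $Z_A^2\,\mu^{\otimes2}(\omega^2+\bar\omega^2)\le2M/c$ with probability at least $1-c/2$. When both hold, the identities
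\[
\|\mu(a)\|^2=\frac{\mu^{\otimes2}(\omega)}{\sqrt{N_v}},\qquad
\|\mu(\bar a)\|^2=\frac{\mu^{\otimes2}(\bar\omega)}{\sqrt{N_h}},\qquad
|\mu(a\otimes\bar a)|^2=\frac{\mu^{\otimes2}(\omega\bar\omega)}{L}
\]
show that $d(\mu)\le\epsilon$. Moreover $\mu(Y)-\KL(\mu|\pi)=\log Z_A$. Hence $\PP(G_\zeta\ge-\log4)\ge c/2$.

\emph{Step 3: concentration.} The constraint $d(\mu)\le\epsilon$ does not involve $R$. As a function of the standard Gaussian variables which make up $R$, $G_\zeta$ is then a maximum of affine functions with gradients of norm at most $\sigma\epsilon\sqrt L$. Gaussian concentration~\cite{Ledoux} gives
\[
\PP\bigl(|G_\zeta-\EE G_\zeta|>u\,\epsilon\sqrt L\bigr)\le2e^{-u^2/2}.
\]
With Steps 1 and 2 this yields $-\log4-C\epsilon\sqrt L\le\EE G_\zeta\le0$. Take $u=C\sqrt{L\log L}$ and a union bound. With probability at least $1-e^{-L}$ we have $\|R\|\le C$ and
\begin{equation}\label{eq:G}
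|G_\zeta|\le CL^{3/4}\sqrt{\log L}\qquad\text{at every grid point}.
\end{equation}
The rest of the proof is deterministic, and $x$ is arbitrary.

\emph{Step 4: the two bounds.} Every $\mu$ satisfies $\log Z\ge\mathcal H(\mu)-\mu(E)$. Taking the maximizer in $G_\zeta$, and using \eqref{eq:id} and \eqref{eq:G}, gives the lower bound on $F$.

For the upper bound, call $\xi_1,\dots,\xi_N$ the $N=N_v+N_h$ spins, distributed according to $p$, and let $K=\lceil\sqrt L\rceil$. For any sites $j,i_1,\dots,i_K$, the chain rule for mutual information gives
\[
\sum_{k<K}I(\xi_j;\xi_{i_{k+1}}\,|\,\xi_{i_1},\dots,\xi_{i_k})\le\log2 .
\]
Average over independent uniform sites, and use Pinsker's inequality in the form $\mathrm{Cov}^2\le2I$. We find a set $V$ of fewer than $K$ sites such that $\sum_{ij}\mathrm{Cov}(\xi_i,\xi_j|\xi_V)^2$ has mean at most $2N^2/K$. This sum exceeds $4N^2/K$ with probability at most $1/2$. The values of $\xi_V$ with probability below $2^{-K-2}$ have total mass at most $1/4$. Some value avoids both events, and we let $\mu$ be $p$ conditioned on it. Then
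\[
\mathcal H(\mu)-\mu(E)=\log Z+\log p(\xi_V)\ge\log Z-(K+2)\log2 .
\]
For the grid point $\zeta$ closest to the mean of $\mu$, we have $d(\mu)\le2N/(L\sqrt K)+3/n\le\epsilon$. Thus $\mu(Y)-\KL(\mu|\pi)\le G_\zeta$, and \eqref{eq:id} and \eqref{eq:G} give the upper bound.
\end{proof}

\section*{Learning equation in the non-linear regime}

Call \emph{states} of the machine $x$ the global maximizers of $\Phi_x$. By \eqref{eq:tap}, $F^\circ$ is a maximum of affine functions of $x$, so $\ell^\circ=D-F^\circ$ is admissible. By Danskin's theorem,
\begin{equation}\label{eq:hull}
\partial F^\circ(x)=\text{closed convex hull of }\{\phi(\zeta):\zeta\text{ is a state of }x\}.
\end{equation}
Let $\Pi(x)$ be the point of this set closest to the empirical term. By the least-norm property, the flow $x^\circ(t)$ of $\ell^\circ$ is the unique Lipschitz solution of
\begin{equation}\label{eq:main}
\boxed{\ \dot x=\bigl\langle\phi\bigl(s,\tanh h_x(s)\bigr)\bigr\rangle_{\Data}-\Pi(x),\qquad x(0)=0 .\ }
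\end{equation}

\begin{theorem}\label{th:flow}
Let $\sigma<1$ and $\varepsilon_L=L^{-1/4}\log L$. For $L$ large, with probability at least $1-e^{-L}$, for all data and all $T$, the solutions $x$ of \eqref{eq:ml} and $x^\circ$ of \eqref{eq:main} satisfy
\[
\sup_{t\le T}|x(t)-x^\circ(t)|\le C_T\,\varepsilon_L^{1/2},\qquad
\int_0^T\bigl|\langle\phi\rangle_{\RBM}(t)-\Pi(x^\circ(t))\bigr|^2dt\le C_T\,\varepsilon_L^{1/3}.
\]
All their singular values, and the likelihoods $\ell(x(t))$ and $\ell^\circ(x^\circ(t))$, agree within $C_T\varepsilon_L^{1/2}$. These errors tend to zero up to $T=c\log L$, for some $c>0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:tap}, $\dot x^\circ$ is a $C_T\varepsilon_L$-slope of $\ell$. Lemma~\ref{le:stab} gives the first bound, which implies the statements on the learning curves.

For the second bound, work with horizon $T+1$ and let $v(t)=[x(t+\delta)-x(t)]/\delta$ with $\delta\le1$. Let $k(t)$ be the mean of $|\dot x|^2$ over $[t,t+\delta]$. Inequality \eqref{eq:slope} with $x'=x(t+\delta)$, together with $d\ell/dt=|\dot x|^2$, gives $\dot x\cdot v\ge k-2\Lambda B^2\delta$. Jensen's inequality gives $|v|^2\le k$. Hence
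\[
|\dot x-v|^2\le|\dot x|^2-k+4\Lambda B^2\delta,\qquad\text{and so}\qquad\int_0^T|\dot x-v|^2dt\le4B^2(1+\Lambda T)\,\delta .
\]
The same holds for $x^\circ$, and the first bound gives $|v-v^\circ|^2\le C_T\varepsilon_L/\delta^2$. The choice $\delta=\varepsilon_L^{1/3}$ yields $\int_0^T|\dot x-\dot x^\circ|^2dt\le C_T\varepsilon_L^{1/3}$. It remains to subtract the empirical terms, which differ by at most $\Lambda|x-x^\circ|$.
\end{proof}

Nothing is assumed about the number of states or the order of the transitions. The theorem also gives a basis to TAP training~\cite{Gabrie}, provided that global maximizers are used.

In~\cite{DFF1} the response term is a sum over fixed points, with Boltzmann weights given by their free energies. Such weights depend on $O(1)$ corrections to extensive quantities, which a mean-field theory does not determine. The difficulty is real, since trained machines are found to have nearly degenerate states~\cite{DeFu,Bereux}. Theorem~\ref{th:flow} shows that these corrections are not needed: along the learning trajectory, the response term is the mixture of states which best fits the empirical term.

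The need for many states, argued in~\cite{DFF1}, can now be quantified.

\begin{corollary}
Let $\lambda>0$. Outside a set of times of measure at most $|\ell^\circ(0)|/\lambda^2$ in $[0,\infty)$, the number of states of $x^\circ(t)$ is at least the number of singular values of $\langle s\otimes\tanh h_{x^\circ(t)}(s)\rangle_{\Data}$ which exceed $\lambda$.
\end{corollary}

\begin{proof}
We have $D(x)=\langle\Phi_x(s,\tanh h_x(s))\rangle_{\Data}\le F^\circ(x)$. Thus $\ell^\circ\le0$ and $\int_0^\infty|\dot x^\circ|^2dt\le|\ell^\circ(0)|$. With $k$ states, the matrix component of $\Pi$ has rank at most $k$. Then $|\dot x^\circ|$ is at least the $(k+1)$-th singular value of the empirical matrix.
\end{proof}

\section*{Thermodynamic limit}

Equation \eqref{eq:main} still contains a random matrix. We now remove it, under the condition $w_+<1$. This says that the initial bulk lies below the linear instability threshold, as prescribed in~\cite{DFF1}. It implies $\sigma<1/2$.

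Consider first $P$ samples $s^1,\dots,s^P$. Assume that the empirical law of $(\eta_i^0,s_i^1,\dots,s_i^P)$ over the visible sites converges to some $\Gamma$. We replace the two layers by probability spaces. The space $\Omega_v$ is generated by $(\eta^0,s^1,\dots,s^P)\sim\Gamma$ and by an independent sequence $(g_k)$ of i.i.d.\ standard Gaussian variables. The space $\Omega_h$ is generated by another such sequence $(\bar g_k)$. Let $H_v=L^2(\Omega_v)$ and $H_h=L^2(\Omega_h)$, with $\Av_v$ and $\Av_h$ the expectations.

Let $J:H_h\to H_v$ be the isometry which sends some orthonormal basis to $(g_k)$, and let $\bar J:H_v\to H_h$ send some orthonormal basis to $(\bar g_k)$. The noise becomes the deterministic operator
\begin{equation}\label{eq:R}
R=\sigma\bigl(\kappa^{-1/4}J+\kappa^{1/4}\bar J^*\bigr),\qquad\|R\|\le w_+ .
\end{equation}
The first term is a Gaussian field. The second is the reaction of the noise to a vector which already depends on it. Limit operators of this kind are used for feed-forward networks~\cite{YaLi,CCM}.

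The formulas for $\phi$, $h_x$, $D$ and $\Phi_x$ keep their meaning, with $X$ a Hilbert--Schmidt operator. We call \eqref{eq:main} on these spaces the \emph{limit equation}. Its likelihood is $\ell^\circ$. Its $w_\alpha(t)$ is the $\alpha$-th singular value of $R+X(t)$ above $w_+$, and equals $w_+$ if there are fewer than $\alpha$ of them. We write $O_\Gamma(t)$ for these learning curves.

\begin{theorem}\label{th:limit}
Let $w_+<1$. Fix $b$, a time $t$ and a learning curve $O$.
\begin{enumerate}
\item[(i)] The limit equation has a unique Lipschitz solution. For $P$ samples as above, the curve of the true dynamics \eqref{eq:ml} satisfies $O(t)\to O_\Gamma(t)$ in probability. The joint empirical law of the hidden fields $(h_{x(t)}(s^\nu))_{\nu\le P}$ converges in probability to their law in the limit equation.
\item[(ii)] For general data, let $\Gamma_P^L$ be the random empirical law built from $P$ independent samples. Suppose that, for each $P$, it converges in distribution to some $\Gamma_P$. Then $O(t)$ converges in probability to $\lim_{P\to\infty}\EE\,O_{\Gamma_P}(t)$, and the $P$-th term is within $C_t/\sqrt P$ of this limit.
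\end{enumerate}
\end{theorem}

The hypothesis of (ii) only says that the data have a limit. By compactness, every sequence of datasets has a subsequence which satisfies it.

The proof needs three lemmas. Call a vector \emph{computable} if it is obtained from $\eta^0$, the $s^\nu$ and constants in finitely many steps. A step applies $R$, or $R^*$, or a Lipschitz function site by site to vectors of one layer. The same recipe defines a \emph{counterpart} at finite $L$. A parameter $x$ is computable if $y,z$ are computable and $X=\sum_k u_k\otimes v_k$ is a finite sum with computable factors. Below, $o(1)$ means that a norm tends to zero in probability. The first lemma is a known form of state evolution~\cite{Bolthausen,BaMo,YaLi}. We include the conditioning argument in order to identify the operator \eqref{eq:R}.

\begin{lemma}\label{le:se}
For finitely many computable vectors of one layer, the joint empirical law of their counterparts converges in probability to their joint law, in the quadratic Wasserstein distance. In particular scalar products converge.
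\end{lemma}

\begin{proof}
We argue by induction on the steps. Lipschitz functions preserve the convergence. Suppose that $R$ has been applied so far to $v_1,\dots,v_k$, and $R^*$ to $u_1,\dots,u_l$. We may take both families orthonormal in the limit spaces. Indeed, we can apply the Gram--Schmidt procedure with the limiting coefficients, and a vector of zero limiting norm has an $o(1)$ image. We add to the induction hypothesis that the limiting visible vectors are functions of $\eta^0$, the $s^\nu$ and the $Jv_i$, and that the hidden ones are functions of the $\bar Ju_j$.

Let $v$ be a hidden unit vector already computed and orthogonal to the $v_i$. At finite $L$, condition on the previous products. The block of $R$ between the orthogonal complements of the two families is then still Gaussian with its original law. Hence
\[
Rv=\sum_j\ip{R^*u_j}{v}\,u_j+\sigma\kappa^{-1/4}g+o(1),
\]
where $g$ has i.i.d.\ standard entries, independent of the past.

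In the limit spaces, $Jv$ is a standard Gaussian variable independent of the previous visible vectors. If $f$ is orthogonal to the $u_j$, then $\bar Jf$ is centered and independent of $v$. So $\bar J^*v$ lies in the span of the $u_j$, while $Jv$ is orthogonal to this span. By \eqref{eq:R},
\[
Rv=\sum_j\ip{R^*u_j}{v}\,u_j+\sigma\kappa^{-1/4}Jv .
\]
The two expressions match, and the law of large numbers completes the step. The case of $R^*$ is symmetric.
\end{proof}

State evolution follows given iterations, whereas $F^\circ$ is the global maximum of a non-concave function. The next two lemmas bridge this gap.

\begin{lemma}\label{le:conc}
If $\|R\|<1$ and $\sigma^2\le1/2$, then $\Phi_0$ is strongly concave on the cube with modulus $c_0=(1-\|R\|)\min(\kappa^{1/2},\kappa^{-1/2})$, both at finite $L$ and in the limit spaces.
\end{lemma}

\begin{proof}
By continuity it is enough to consider entries bounded away from $\pm1$. We have $-S''(u)\ge1+u^2$ and $\Av_v[m^2a^2]\ge\ip ma^2$. The second derivative of $\Phi_0$ in a direction $(a,\bar a)$ is therefore at most
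\[
\Bigl[2\ip a{R\bar a}-\kappa^{-1/2}\|a\|^2-\kappa^{1/2}\|\bar a\|^2\Bigr]
+\Bigl[4\sigma^2\ip ma\ip{\bar m}{\bar a}-\kappa^{-1/2}\ip ma^2-\kappa^{1/2}\ip{\bar m}{\bar a}^2\Bigr],
\]
where we dropped the non-positive terms $-\sigma^2(1-\bar q)\|a\|^2-\sigma^2(1-q)\|\bar a\|^2$. The second bracket is non-positive since $4\sigma^2\le2$. The first is at most $-c_0(\|a\|^2+\|\bar a\|^2)$.
\end{proof}

\begin{lemma}\label{le:max}
Let $w_+<1$, and let $x$ be computable with counterpart $x^L$. Then $F^\circ(x^L)\to F^\circ(x)$ in probability. For each $\varepsilon>0$ there is a computable $\zeta$, which lies in the cube together with its counterparts, such that $\Phi_x(\zeta)\ge F^\circ(x)-\varepsilon$.
\end{lemma}

\begin{proof}
Put $p_k=\ip{u_k}{m}$ and $\bar p_k=\ip{v_k}{\bar m}$. Then $\Phi_x=\max_r\Psi_r$, where
\[
\Psi_r(\zeta)=\Phi_{(0,y,z)}(\zeta)+\sum_k\Bigl[r_k(p_k+\bar p_k)-\tfrac12\bigl(r_k^2+p_k^2+\bar p_k^2\bigr)\Bigr].
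\]
With probability tending to one, the following bounds hold uniformly in $L$ and in the limit spaces. The vector $r$ can be restricted to a fixed finite-dimensional compact set, on which $\Psi_r$ is Lipschitz in $r$. It thus suffices to prove both claims for $\Psi_r$ at fixed $r$. By Lemma~\ref{le:conc}, $\Psi_r$ is strongly concave with some modulus $c>0$. It is the sum of the entropy terms $\Sigma(\zeta)$ and of a polynomial $U(\zeta)$ whose gradient is $K$-Lipschitz on the cube, for some $K$.

Starting from $\zeta=0$, iterate the proximal gradient map
\[
\zeta^+=\arg\max_{\zeta'}\Bigl[\Sigma(\zeta')+\ip{\nabla U(\zeta)}{\zeta'-\zeta}-\tfrac K2\|\zeta'-\zeta\|^2\Bigr].
\]
It satisfies $\Psi_r(\zeta^+)\ge\Psi_r(\zeta')-K\|\zeta'-\zeta\|^2$ for every $\zeta'$ in the cube. Take $\zeta'=(1-\lambda)\zeta+\lambda\zeta''$, with $\lambda=c/(c+2K)$ and $\zeta''$ arbitrary in the cube. Strong concavity gives
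\[
\Psi_r(\zeta^+)\ge(1-\lambda)\Psi_r(\zeta)+\lambda\Psi_r(\zeta'').
\]
Each step thus reduces the gap to $\sup\Psi_r$ by a factor $1-\lambda$, independently of $L$.

A step consists of products by $R$ and $R^*$, linear combinations, and a site-by-site Lipschitz map with values in $[-1,1]$. The coefficients are polynomials in scalar products. The limiting iterates are therefore computable. By Lemma~\ref{le:se} and induction, the iterates at finite $L$ are within $o(1)$ of their counterparts, and their values of $\Psi_r$ converge. Let $L\to\infty$, and then let the number of steps grow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
(i) In the limit spaces the cube is weakly compact. On it $\Phi_0$ is concave and continuous, hence weakly upper semi-continuous. The map $\zeta\mapsto x\cdot\phi(\zeta)$ is weakly continuous because $X$ is compact. States therefore exist and Danskin's formula \eqref{eq:hull} holds. So the limit equation is the flow of the admissible function $\ell^\circ$, and is well posed.

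Fix $\varepsilon,\delta\in(0,1)$ and $T=t+1$. In the limit spaces define $x_0=0$ and
\[
x_{k+1}=x_k+\delta\bigl(\nabla D(x_k)-\phi(\zeta_k)\bigr),
\]
where $\zeta_k$ is the $\varepsilon$-maximizer of $\Phi_{x_k}$ given by Lemma~\ref{le:max}. By induction each $x_k$ is computable. For every $x'$,
\[
F^\circ(x')\ge\Phi_{x'}(\zeta_k)\ge F^\circ(x_k)+\phi(\zeta_k)\cdot(x'-x_k)-\varepsilon .
\]
The increments divided by $\delta$ are thus $\varepsilon$-slopes. By Lemma~\ref{le:stab}, the interpolated scheme $\hat x(t)$ is within $C_T\sqrt{\varepsilon+\delta}$ of the solution of the limit equation.

Now run the same recursion at finite $L$, with the counterparts of the $\zeta_k$. By Lemma~\ref{le:se} it stays within $o(1)$ of the counterparts of the $x_k$. By Lemmas~\ref{le:se} and~\ref{le:max}, the counterpart of $\zeta_k$ is an $(\varepsilon+o(1))$-maximizer of the finite TAP functional. By Proposition~\ref{pr:tap}, the increments divided by $\delta$ are then $(\varepsilon+o(1))$-slopes of the true likelihood. Lemma~\ref{le:stab} places this scheme within $C_T\sqrt{\varepsilon+\delta}+o(1)$ of the solution of \eqref{eq:ml}.

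All the observables are Lipschitz in $x$, and $\varepsilon,\delta$ are arbitrary. It remains to check their convergence at the computable point $\hat x(t)$. For the hidden fields and the likelihood, this follows from Lemmas~\ref{le:se} and~\ref{le:max} and Proposition~\ref{pr:tap}. For the singular values, set
\[
\mathcal R=\begin{pmatrix}0&R\\R^*&0\end{pmatrix},\qquad\mathcal X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},
\]
and fix $w>w_+$. When $\|R\|<w$, the number of singular values of $R+X$ above $w$ equals, by congruence, the number of eigenvalues above $1$ of the finite-rank operator
\[
(w-\mathcal R)^{-1/2}\,\mathcal X\,(w-\mathcal R)^{-1/2}.
\]
Its eigenvalues depend continuously on the matrix elements of $(w-\mathcal R)^{-1}$ between the factors $u_k,v_k$ of $X$. These elements converge, by the Neumann series and Lemma~\ref{le:se}. The count therefore converges whenever $w$ is not a limiting singular value. Finally, since $X$ has bounded rank, interlacing and the Marchenko--Pastur law give $w_\alpha\ge w_+-o(1)$. Together these facts prove the convergence of $w_\alpha$.

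(ii) Given the samples, the law of $O_P(t)$ depends only on $\Gamma_P^L$. The curves are bounded by $C_T(1+\|R\|)$, hence uniformly integrable. Part (i) and Skorokhod's representation theorem then give $\EE O_P(t)\to\EE O_{\Gamma_P}(t)$. By Theorem~\ref{th:self}(iii), every limit point of $\EE O(t)$ is within $C_T/\sqrt P$ of $\EE O_{\Gamma_P}(t)$, for every $P$. So $\EE O(t)$ converges to the stated limit, and Theorem~\ref{th:self}(i) gives the convergence in probability.
\end{proof}

\section*{Test on a one-pattern dataset}

Let the data consist of a pattern $\xi$ and its opposite, with $\eta^0=0$, $b=0$ and $0<w_+<1$. Since $S(u)\le\log2-u^2/2$,
\[
\Phi_x(\zeta)-\Phi_x(0)\le\|W\|\sqrt{q\bar q}-\tfrac12\bigl(\kappa^{-1/2}q+\kappa^{1/2}\bar q\bigr).
\]
As long as $\|W\|<1$, the only state is $\zeta=0$, and the limit equation reads $\dot X=\xi\otimes\tanh h$ with $h=h_x(\xi)$. This covers at least the times $t<1-w_+$. In terms of $t'=t/\sqrt\kappa$ we get $dh/dt'=\tanh h$, that is
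\begin{equation}\label{eq:one}
\sinh h=e^{t'}\sinh h_0,\qquad h_0\sim\mathcal N(0,A_0),\qquad A_0=\sigma^2/\sqrt\kappa .
\end{equation}
The weights are $W=(1-\xi\otimes\xi)R+\sqrt\kappa\,\xi\otimes h$. This has the form postulated in~\cite{DFF1}: one mode, of strength $\sqrt{\kappa A}$ with $A=\Av_h[h^2]$, plus noise in the complementary subspace. The exact evolution is $dA/dt'=2\,\Av_h[\psi(h)]$, where $\psi(h)=h\tanh h$.

The empirical term of~\cite{DFF1} is obtained by taking the components of the mode Gaussian at all times. This gives $dA/dt'=2AV(A)$, where $V(A)=\EE\sech^2(\sqrt A\,g)$ and $g$ is a standard Gaussian variable. The two curves start with the same value and the same slope. Their second derivatives at $t'=0$ differ by
\[
2\,\Av_h\Bigl[\psi'(h_0)\bigl(\tanh h_0-V(A_0)h_0\bigr)\Bigr]=\frac{16}{3}A_0^3+O(A_0^4).
\]
To obtain the expansion, note that the second factor is orthogonal to $h_0$ and equals $A_0h_0-h_0^3/3$ at leading order, while $\psi'(h)=2h-\frac43h^3+O(h^5)$. For small $\sigma>0$ the Gaussian closure therefore gives a different curve from the true one, even at infinite size and in the paramagnetic phase. The reason is visible in \eqref{eq:one}: learning deforms the law of the components of the mode. This law is a dynamical variable, and the limit equation keeps track of it.

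\section*{Discussion}

The deterministic learning curve proposed in~\cite{DFF1} exists, and it is given by \eqref{eq:main} with the noise operator \eqref{eq:R}. Self-averaging and the separation into a bulk and outliers are now theorems, valid for arbitrary data and an extensive hidden layer. The exact equation differs from the phenomenological one in three respects. The law of the singular vectors evolves, the learned modes may be correlated with the noise, and coexisting states are weighted by a projection.

The results have limits. They concern times up to order $\log L$ in Theorem~\ref{th:flow}, and fixed times in Theorem~\ref{th:limit}. On this scale only the macroscopic structure of the data is learned, as Theorem~\ref{th:self}(iii) shows. Directions with a variance of order one, such as the spikes of~\cite{XKZ}, and the deformation of the bulk belong to later times, which we do not treat. The response term is taken at equilibrium, so short or unequilibrated Markov chains are not covered. The exponents in the error bounds are probably not optimal. Finally, it remains open to extend Theorem~\ref{th:limit} to all $\sigma<1$, and Theorem~\ref{th:flow} to the spin glass phase. By Lemma~\ref{le:stab} the latter is a purely static problem: it requires an expression for the free energy which is uniform in $x$.

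\end{document}
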